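\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PO}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Sharp Asymptotics for the Singular Values of the\\ Attenuated Photoacoustic Imaging Operator}
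\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the decay of the singular values $s_n$ of the integrated photoacoustic operator of an attenuating medium. For strong attenuation, where only an upper bound was known, we prove matching upper and lower bounds for every attenuation coefficient and every Lipschitz domain. For models of power law type, we find the leading term of $\log s_n$ with an explicit constant. For the thermo-viscous model, we show that $\log(1/s_n)$ has the order $n^{1/3}$, where the known bound was $n^{1/6}$, and that the quotient converges if the domain is convex. For weak attenuation, we prove the rate $s_n\asymp n^{-1/3}$ without convexity and compute the limit of $n^{1/3}s_n$ in the smooth convex case.
\end{abstract}

\section{Introduction}

Photoacoustic imaging aims to recover a compactly supported \emph{absorption density} $h$ from the pressure wave $p$ which it emits. In an attenuating medium, $p$ is the causal solution of
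\[ \mathcal A_\kappa p(t,x)-\Delta p(t,x)=\delta'(t)h(x),\quad t\in\R,\;x\in\R^3. \]
Here $\mathcal A_\kappa$ multiplies the component of temporal frequency $\omega$ by $-\kappa^2(\omega)$, and $\kappa(\omega)=\omega$ describes a lossless medium. The pressure is recorded on the boundary of a bounded domain $\Omega$, and $h$ is supported in $\Oe=\{x\in\Omega\mid\dist(x,\partial\Omega)>\varepsilon\}$. In frequency domain, the time-integrated data are given by the \emph{integrated photoacoustic operator}
\begin{equation}\label{eqP}
\PO:L^2(\Oe)\to L^2(\R\times\partial\Omega),\quad \PO h(\omega,\xi)=\frac1{4\pi\sqrt{2\pi}}\int_{\Oe}\frac{e^{i\kappa(\omega)|\xi-y|}}{|\xi-y|}h(y)\,dy.
\end{equation}

Elbau, Scherzer, and Shi \cite{ESS} studied the singular values $s_1\ge s_2\ge\ldots$ of $\PO$ for two classes of media. For \emph{weak} attenuation and smooth convex $\Omega$, they showed $s_n\asymp n^{-1/3}$, extending a result of Palamodov \cite{Pal} for lossless media. For \emph{strong} attenuation, where $|\omega|^\beta\lesssim\Im\kappa(\omega)\le|\kappa(\omega)|\lesssim|\omega|^N$ at high frequencies, they obtained the upper bound
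\begin{equation}\label{eqESS}
s_n\le C\exp\big(-cn^{\frac\beta{3N}}\big).
\end{equation}

The goal of this paper is to find the actual decay. For strong attenuation, it is governed by the distance $a(r)$ from the real number $r$ to the curve $\kappa(\R)\subset\C$.
\begin{itemize}
\item For every strong attenuation coefficient and every Lipschitz domain, the number of singular values above $e^{-L}$ lies between $cV(cL)$ and $CV(CL)$, where $V(L)$ is the volume of $\{k\in\R^3\mid a(|k|)\le L\}$, see Theorem~\ref{thGeneral}.
\item If $a(r)\sim a_0r^\sigma$ with $0<\sigma<1$, as for all the usual models of power law type, then for every Lipschitz domain
\[ \lim_{n\to\infty}\frac{\log(1/s_n)}{n^{\sigma/3}}=a_0\left(\frac1{24\pi^3}\int_{\Oe}\int_{S^2}t_*(x,\theta)^{-3/\sigma}\,d\theta\,dx\right)^{-\sigma/3}, \]
where $t_*(x,\theta)$ is the distance from $x$ to $\partial\Omega$ along the line $x+\R\theta$, see Theorem~\ref{thSublinear}.
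\item For the thermo-viscous model, \eqref{eqESS} has the exponent $\frac16$, whereas the true one is $\frac13$. If $\Omega$ is convex, then $n^{-1/3}\log(1/s_n)$ converges, and we give a variational formula for the limit, see Theorem~\ref{thLinear}.
\item For weak attenuation, $s_n\asymp n^{-1/3}$ holds for all $C^2$ domains and all Lipschitz polyhedra, convex or not. For smooth convex domains, we compute the limit of $n^{1/3}s_n$, see Theorem~\ref{thWeak}.
\end{itemize}
In a smooth convex domain, this gives the leading asymptotics for each of the five models listed in \cite{ESS}. In a non-convex domain, we obtain for the thermo-viscous model and for weak attenuation the exact order, but we do not prove that the limits exist.

We know of no earlier lower bound for the singular values under strong attenuation. Later work on attenuating media includes reconstruction formulas \cite{SchShi,Shi} and conditional stability for final time data \cite{CLX}. General mechanisms which turn smoothing into upper bounds like \eqref{eqESS} are described in \cite{KRS}. The loss of resolution with depth, which the function $t_*$ quantifies, has been observed numerically and discussed physically in \cite{MTL,Bur}. Logarithmic eigenvalue asymptotics for one-dimensional convolution kernels go back to Widom \cite{Wid}. Our lower bounds count eigenvalues through a trace, in the spirit of Landau \cite{Lan}. For the thermo-viscous model, we adapt the directional Chebyshev constants of Zakharyuta \cite{Zak}, in the form in which Witt Nystr\"om \cite{WN} used them to compare volumes of unit balls.

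\section{The Attenuation Coefficient and Its Curve}

\begin{definition}
Let $\kappa:\R\to\C$ be continuous with $\Im\kappa\ge0$ and $\kappa(-\omega)=-\overline{\kappa(\omega)}$. We call $\kappa$ a \emph{strong attenuation coefficient} if there are positive constants $\kappa_0,\kappa_1,\omega_0,\beta,\vartheta,N,N'$ with
\begin{align}
\kappa_0|\omega|^\beta\le\Im\kappa(\omega)\le|\kappa(\omega)|&\le\kappa_1|\omega|^N&&\text{for }|\omega|\ge\omega_0,\label{eqStrong}\\
|\kappa(\omega')-\kappa(\omega)|&\le\kappa_1(1+|\omega|)^{N'}|\omega'-\omega|^\vartheta&&\text{for }|\omega'-\omega|\le1.\label{eqHoelder}
\end{align}
We call it a \emph{weak attenuation coefficient} if $\kappa(\omega)=\omega/c_\infty+i\kappa_\infty+\kappa_*(\omega)$ with $c_\infty>0$, $\kappa_\infty\ge0$, and $\kappa_*\in L^2(\R)\cap L^\infty(\R)$.
\end{definition}

These classes contain those of \cite{ESS}, where $\kappa$ is in addition smooth with polynomially bounded derivatives and extends holomorphically to the upper half plane.

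\begin{definition}
For a strong attenuation coefficient $\kappa$, we define the \emph{attenuation curve} $\Gamma$, the \emph{effective attenuation} $a$, and the volume $V$ by
\[ \Gamma=\kappa(\R),\qquad a(r)=\dist(r,\Gamma),\quad r\in\R,\qquad V(L)=\big|\{k\in\R^3\mid a(|k|)\le L\}\big|. \]
\end{definition}

The set $\Gamma$ is closed, connected, unbounded, and symmetric about the imaginary axis. So $a$ is even and $1$-Lipschitz, and
\begin{equation}\label{eqa}
a(\Re z)\le\Im z,\qquad a(\rho)\le|z\pm\rho|\quad\text{for all}\quad z\in\Gamma,\;\rho\in\R.
\end{equation}
The letters $C,c$ denote positive constants which may change from line to line. For fixed $M$ and all $L\ge2$, \eqref{eqStrong} yields
\begin{equation}\label{eqPoly}
\Im\kappa(\omega)\le ML\;\Rightarrow\;|\omega|+|\kappa(\omega)|\le L^C,\qquad a(r)\le ML\;\Rightarrow\;|r|\le CL^{N/\beta}.
\end{equation}
Since also $a(r)\le|r|+|\kappa(0)|$, we have $cL^3\le V(L)\le CL^{3N/\beta}$ for large $L$.

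\section{Effective Attenuation of the Standard Models}

Table~\ref{tbModels} lists the strongly attenuating models of \cite{KowSch,ESS}. All of them fulfil \eqref{eqHoelder}, although three are not smooth at $\omega=0$. For these three, we have $\Re\kappa(\omega)\sim\omega$ and $\Im\kappa(\omega)\sim a_0\omega^\sigma$ with $\sigma<1$ as $\omega\to\infty$, and hence $a(r)\sim a_0r^\sigma$. For the thermo-viscous model, $\arg\kappa(\omega)\to\frac\pi4$. The fifth model in \cite{ESS}, due to Nachman, Smith, and Waag, is weakly attenuating.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}\hline
Model & $\kappa(\omega)$ & $a(r)$ as $r\to\infty$\\\hline
Power law & $\omega+i\alpha(-i\omega)^\gamma$ & $\alpha\cos(\frac{\pi\gamma}2)\,r^\gamma$\\
Modified Szabo & $\omega\sqrt{1+\alpha(-i\omega)^{\gamma-1}}$ & $\frac\alpha2\cos(\frac{\pi\gamma}2)\,r^\gamma$\\
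Kowar--Scherzer--Bonnefond & $\omega\big(1+\alpha/\sqrt{1+(-i\tau\omega)^\gamma}\big)$ & $\alpha\tau^{-\gamma/2}\sin(\frac{\pi\gamma}4)\,r^{1-\gamma/2}$\\
Thermo-viscous & $\omega/\sqrt{1-i\tau\omega}$ & $r/\sqrt2$\\\hline
\end{tabular}
\caption{Strongly attenuating models, with $\alpha,\tau>0$ and $\gamma\in(0,1)$.}\label{tbModels}
\end{table}

\section{Estimates for the Integrated Photoacoustic Operator}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain of diameter $T$, and $\Oe\ne\emptyset$. After a translation, $0\in\Oe$. The boundary of $\Oe$ is a null set, since the gradient of the distance function has length one almost everywhere and vanishes almost everywhere on a level set. We write
\[ \hat h(\zeta)=\int h(y)e^{-i\zeta\cdot y}\,dy,\quad\zeta\in\C^3,\qquad H(\eta)=\sup_{x\in\Omega}\eta\cdot x,\quad\eta\in\R^3, \]
where the dot product is bilinear. For $h\in L^2(\Oe)$ and $z\in\C$, let
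\[ u_h(z,x)=\int_{\Oe}\frac{e^{iz|x-y|}}{4\pi|x-y|}h(y)\,dy,\qquad U_h(z)=\|u_h(z,\cdot)\|_{L^2(\partial\Omega)}. \]
Then $2\pi\|\PO h\|^2=\int_\R U_h(\kappa(\omega))^2\,d\omega$, and $u_h(z,\cdot)=(-\Delta-z^2)^{-1}h$ for $\Im z>0$. As a function of $z$ with values in $L^2(\partial\Omega)$, $u_h$ is entire, so that $\log U_h$ is subharmonic. Moreover,
\begin{equation}\label{eqTrivial}
U_h(z)\le Ce^{-\varepsilon\Im z}\|h\|\quad\text{if }\Im z\ge0,\qquad U_h(z)\le Ce^{T|\Im z|}\|h\|\quad\text{if }\Im z\le0.
\end{equation}

In the rest of this section, $\kappa$ is strong. Then $e^{-\varepsilon\Im\kappa}$ is integrable and $\PO$ is a Hilbert--Schmidt operator. Splitting the frequency integral and using \eqref{eqPoly} and \eqref{eqTrivial}, we get for $L\ge2$
\begin{equation}\label{eqLow}
\|\PO h\|\le Ce^{-2L}\|h\|+L^C\sup_{z\in\Gamma_L}U_h(z),\qquad\Gamma_L=\{z\in\Gamma\mid\Im z\le4L/\varepsilon\}.
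\end{equation}

The lower bounds rest on the fact that small data remain small near $\Gamma$. We use the Beurling--Nevanlinna theorem \cite[Section 4.5]{Ran}: if $v\le1$ is subharmonic in the unit disc and $\inf_{|z|=r}v(z)\le0$ for all $r\in[0,1)$, then $v(z)\le\frac4\pi\arctan\sqrt{|z|}$.

\begin{lemma}\label{thBeurling}
Let $E$ be a connected, unbounded subset of the closed upper half plane. Let $\|h\|\le1$, $L\ge2$, and $m\ge e^{-L}$. If $U_h\le m$ on $E$, then
\[ U_h(z)\le m\exp\big(C\sqrt{L\dist(z,E)}\big)\quad\text{whenever}\quad\dist(z,E)<L. \]
\end{lemma}
\begin{proof}
Let $z_0\in E$. By \eqref{eqTrivial}, we have $\log(U_h/m)\le C_1L$ in the disc of radius $L$ around $z_0$, and every circle around $z_0$ meets $E$. We apply the Beurling--Nevanlinna theorem to $\log(U_h/m)/(C_1L)$ in this disc.
\end{proof}

\begin{proposition}\label{thPropagation}
If $\|h\|\le1$, $L\ge2$, and $\|\PO h\|\le e^{-L}$, then
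\[ U_h(z)\le\exp\big(-L+C\sqrt{L(1+\dist(z,\Gamma))}\big)\quad\text{whenever}\quad\dist(z,\Gamma)<L. \]
\end{proposition}
\begin{proof}
By Lemma~\ref{thBeurling}, it is enough to show that $m=\sup_\Gamma U_h$ is at most $e^{-L+C\sqrt L}$. We may assume $m>e^{-L}$. By \eqref{eqTrivial}, the supremum is attained at a point $z_1=\kappa(\omega_1)$ with $\Im z_1\le CL$, so that $|\omega_1|\le L^C$. Lemma~\ref{thBeurling} and Cauchy's estimate give $\|\partial_zu_h(z,\cdot)\|_{L^2(\partial\Omega)}\le me^{C\sqrt L}$ for $|z-z_1|\le\frac12$. By \eqref{eqHoelder}, we thus have $U_h(\kappa(\omega))\ge\frac m2$ on an interval of length $e^{-C\sqrt L}$. Hence $e^{-L}\ge\|\PO h\|\ge me^{-C\sqrt L}$.
\end{proof}

Next, we pass from the boundary to the exterior. We fix an open ball $B$ containing all points at distance at most $1$ from $\Omega$ and set $G=B\setminus\overline\Omega$.

\begin{lemma}\label{thExterior}
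Let $\Im z>0$, and let $\zeta\in\C^3$ fulfil $\zeta\cdot\zeta=z^2$. Then
\begin{align}
\|u_h(z,\cdot)\|_{L^2(G)}&\le C(1+|z|)\frac{|z|}{\Im z}U_h(z),\label{eqExterior}\\
|\hat h(\zeta)|&\le C(1+|\zeta|)^3\frac{|z|}{\Im z}e^{H(\Im\zeta)}U_h(z).\label{eqFourier}
\end{align}
\end{lemma}
\begin{proof}
On $H_0^1(\R^3\setminus\overline\Omega)$, we set $\|v\|_z^2=\|\nabla v\|^2+|z|^2\|v\|^2$. As in \cite{BH}, the identity
\[ -\Im\big[\bar z\,(\|\nabla v\|^2-z^2\|v\|^2)\big]=\Im z\,\|v\|_z^2 \]
shows that the Helmholtz form is coercive. So for $f\in L^2(G)$, there is a $v$ in this space with $-(\Delta+z^2)v=f$. Hardy's inequality gives $\|v\|_{L^2(G)}\le C\|\nabla v\|$, and therefore
\[ \|v\|_z\le C\frac{|z|}{\Im z}\|f\|,\qquad\|v\|_{H^1(G)}+\|\Delta v\|\le C(1+|z|)\frac{|z|}{\Im z}\|f\|. \]
By the theorem of Ne\v cas \cite[Theorem 4.24]{McL}, a function $w\in H_0^1(G)$ with $\Delta w\in L^2(G)$ has a normal derivative with $\|\partial_\nu w\|_{L^2(\partial G)}\le C(\|w\|_{H^1}+\|\Delta w\|)$. We apply this to $v$ times a fixed function in $C_c^\infty(B)$ which equals one near $\overline\Omega$. Since $u_h$ solves the homogeneous equation outside $\overline\Omega$, Green's formula gives $|\int_Gu_hf\,dx|=|\int_{\partial\Omega}u_h\,\partial_\nu v\,dS|$. This proves \eqref{eqExterior}.

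Now let $\chi$ be one near $\overline\Omega$ and supported within distance $(1+|\zeta|)^{-1}$ of $\Omega$, with derivatives of order $j\le2$ bounded by $C(1+|\zeta|)^j$. Then
\[ \hat h(\zeta)=-\int u_h\,(\Delta+z^2)(\chi e^{-i\zeta\cdot x})\,dx=-\int_Gu_h\,(\Delta\chi-2i\zeta\cdot\nabla\chi)e^{-i\zeta\cdot x}\,dx. \]
So \eqref{eqFourier} follows from \eqref{eqExterior} and $|z|\le|\zeta|$.
\end{proof}

\section{Asymptotics of the Singular Values}

We work with the counting function
\[ \NN(L)=\#\{n\mid s_n>e^{-L}\}. \]
By the min-max principle, $\NN(L)\le m$ if $\|\PO h\|\le e^{-L}\|h\|$ on a subspace of codimension at most $m$. Conversely, let $\Pi_L$ be the orthogonal projection onto the span of the first $\NN(L)$ singular functions, and let $X_L\subset L^2(\Oe)$ be the orthogonal complement of this span. Then $\|\PO h\|\le e^{-L}\|h\|$ on $X_L$.

We also need Ehrenpreis' cut-off functions \cite[Theorem 1.4.2]{Hoe}. For a compact subset $K$ of an open set $O$, there is a $C$ such that for every $m\in\N$ some $\chi\in C_c^\infty(O)$ equals one on $K$ and fulfils $|\partial_v^j\chi|\le(Cm)^j$ for all unit vectors $v$ and $0\le j\le m$. We call $\chi$ a \emph{cut-off of order} $m$.

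\subsection{General Strongly Attenuating Media}

\begin{theorem}\label{thGeneral}
Let $\Omega$ be a bounded Lipschitz domain and $\kappa$ a strong attenuation coefficient. Then there are constants $C,c>0$ such that
\[ cV(cL)\le\NN(L)\le CV(CL)\quad\text{for all sufficiently large }L. \]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $h\in X_L$ with $\|h\|\le1$. By Proposition~\ref{thPropagation}, there is a $\delta>0$ such that, for large $L$, we have $U_h(z)\le e^{-L/2}$ whenever $\dist(z,\Gamma)\le\delta L+1$. Let $k=r\theta$ with $\theta\in S^2$ and $a(r)\le\delta L$, and put $z=r+ie^{-L/4}$. From \eqref{eqFourier} and \eqref{eqPoly}, we get $|\hat h(z\theta)|\le L^Ce^{-L/4}$. Since $|\hat h(k)-\hat h(z\theta)|\le Ce^{-L/4}$, it follows that $|\hat h(k)|\le e^{-L/5}$.

For the restriction $e_k$ of $e^{ik\cdot y}$ to $\Oe$, this means $\|(1-\Pi_L)e_k\|\le e^{-L/5}$. Plancherel's theorem, applied to each of the first $\NN(L)$ singular functions, now gives
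\[ \NN(L)=\frac1{(2\pi)^3}\int_{\R^3}\|\Pi_Le_k\|^2\,dk\ge\frac{|\Oe|-e^{-2L/5}}{(2\pi)^3}V(\delta L). \]

\emph{Upper bound.} Let $m=\lceil2L\rceil$, and let $\psi\in C_c^\infty((0,T+1))$ be a cut-off of order $m$ which equals one on $[\varepsilon,T]$. For $\xi\in\partial\Omega$, we may insert $\psi(|\xi-y|)$ into the definition of $u_h$ and obtain
\[ u_h(z,\xi)=\frac1{(2\pi)^3}\int_{\R^3}\hat h(k)g_z(|k|)e^{ik\cdot\xi}\,dk,\qquad g_z(\rho)=\frac1\rho\int_0^\infty\psi(t)e^{izt}\sin(\rho t)\,dt. \]
For $z\in\Gamma$, we have $|g_z|\le C$, and $m$ integrations by parts yield $|g_z(\rho)|\le\frac C\rho\sum_\pm(C_1m/|z\pm\rho|)^m$. Let $K=\{k\mid a(|k|)\le eC_1m\}$. By \eqref{eqa}, we have $\big|z\pm|k|\big|\ge eC_1m$ outside $K$, so that $\int_{\R^3\setminus K}|g_z(|k|)|^2\,dk\le Cme^{-2m}$. As $|K|\le L^C$, \eqref{eqLow} gives
\[ \|\PO h\|\le L^C\Big(e^{-2L}\|h\|+\sup_K|\hat h|\Big). \]

We choose a maximal $L$-separated set $k_1,\ldots,k_J$ in $K$. The balls of radius $\frac L2$ around these points are disjoint, and $a(|k|)\le CL$ on them. So $J\le CV(CL)/L^3$. Let $p=\lceil(e^2T+2)L\rceil$, and require that all derivatives of $\hat h$ of order less than $p$ vanish at every $k_j$. These are at most $Jp^3\le CV(CL)$ linear conditions. Under them, Taylor's formula gives
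\[ \sup_K|\hat h|\le C\frac{(TL)^p}{p!}\|h\|\le Ce^{-2L}\|h\|, \]
and thus $\|\PO h\|\le e^{-L}\|h\|$ for large $L$.
\end{proof}

\begin{corollary}
Every strong attenuation coefficient fulfils $cn^{\beta/(3N)}\le\log(1/s_n)\le Cn^{1/3}$ for large $n$. If $a(r)\asymp r^\sigma$ as $r\to\infty$, then $\log(1/s_n)\asymp n^{\sigma/3}$. In particular, $\log(1/s_n)\asymp n^{1/3}$ for the thermo-viscous model in every Lipschitz domain.
\end{corollary}

\subsection{Sublinear Effective Attenuation}

We now assume that $a$ is regularly varying and sublinear, that is, for some $\sigma\in(0,1]$,
\begin{equation}\label{eqRV}
\lim_{R\to\infty}\frac{a(\lambda R)}{a(R)}=\lambda^\sigma\quad\text{for all }\lambda>0,\qquad a(R)=o(R).
\end{equation}
The convergence is then locally uniform in $\lambda>0$, and $a(\lambda R)\ge\frac12\lambda^{\sigma/2}a(R)$ for $\lambda\ge1$ and large $R$, see \cite[Theorems 1.5.2 and 1.5.6]{BGT}. In this subsection, $L=a(R)$ and $R\to\infty$. Thus $L=o(R)$ and, by \eqref{eqPoly}, $R\le L^C$.

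For $x\in\Omega$ and $\theta\in S^2$, let $t_\pm(x,\theta)=\min\{t>0\mid x\pm t\theta\in\partial\Omega\}$ and $t_*=\min\{t_+,t_-\}$. The relevant region of phase space is the compact set
\[ \GG=\Big\{\Big(x,r\frac{\xi-x}{|\xi-x|}\Big)\;\Big|\;x\in\overline{\Oe},\ \xi\in\partial\Omega,\ r\in\R,\ |r|^\sigma|\xi-x|\le1\Big\}. \]
It consists of the pairs $(x,q)$ with $x\in\overline{\Oe}$ and $q=0$ or $|q|^\sigma t_*(x,q/|q|)\le1$. Hence
\begin{equation}\label{eqv}
v_\sigma:=\frac{|\GG|}{(2\pi)^3}=\frac1{24\pi^3}\int_{\Oe}\int_{S^2}t_*(x,\theta)^{-3/\sigma}\,d\theta\,dx.
\end{equation}

\begin{lemma}\label{thUpper}
Under \eqref{eqRV}, we have $\limsup_{R\to\infty}R^{-3}\NN(a(R))\le v_\sigma$.
\end{lemma}
\begin{proof}
We fix $\delta\in(0,1)$ and denote by $\GG_\delta$ the open $\delta$-neighbourhood of $\GG$. By compactness, there is a $\delta'\in(0,\frac12\min\{1,\varepsilon\})$ such that for all $\xi\in\partial\Omega$ and $r\in\R$
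\begin{equation}\label{eqCompact}
\dist(x,\Oe)\le\delta',\quad|r|^\sigma|\xi-x|\le1+3\delta',\quad\Big|q-r\frac{\xi-x}{|\xi-x|}\Big|\le\delta'\quad\Longrightarrow\quad(x,q)\in\GG_\delta.
\end{equation}
We cover $\Oe$ by those cubes $Q$ of a grid of width $\ell$ which meet it. Here $\ell$ is small in terms of $\delta$ and $\delta'$, but independent of $R$. Let $x_Q$ be the centre of $Q$ and $Q^*$ the concentric open cube of side $(1+\delta)\ell$. We expand
\[ 1_Qh=\sum_kc_{Q,k}e^{ik\cdot y}\quad\text{in }L^2(Q^*),\qquad k\in\frac{2\pi}{(1+\delta)\ell}\mathbb Z^3, \]
and require $c_{Q,k}=0$ whenever $(x_Q,k/R)\in\GG_\delta$. Comparing volumes, we see that for large $R$ these are at most $(1+\delta)^3(R/2\pi)^3|\GG_{2\delta}|$ conditions. Since $|\GG_{2\delta}|\to|\GG|$ as $\delta\to0$, it remains to show that they imply $\|\PO h\|\le e^{-L}\|h\|$ for large $R$.

Let $m=\lceil2L\rceil$, and let $\chi_Q\in C_c^\infty(Q^*)$ be a cut-off of order $m$ which equals one on $Q$. For $z\in\Gamma_L$ and $\xi\in\partial\Omega$, we have
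\[ u_h(z,\xi)=\sum_{Q,k}c_{Q,k}I_{Q,k},\qquad I_{Q,k}=\int\chi_Q(y)\frac{e^{iz|\xi-y|}}{4\pi|\xi-y|}e^{ik\cdot y}\,dy. \]
By \eqref{eqa}, $a(\Re z)\le4L/\varepsilon$. So $|z|\le M_1R$ with $M_1$ independent of $\ell$. We put
\[ r=\frac{\Re z}R,\qquad\theta=\frac{\xi-x_Q}{|\xi-x_Q|},\qquad p=k-Rr\theta, \]
and estimate $I_{Q,k}$ for $(x_Q,k/R)\notin\GG_\delta$.
\begin{itemize}
\item Let $|p|\le\delta'R$. Then \eqref{eqCompact} gives $|r|^\sigma|\xi-x_Q|>1+3\delta'$, and in particular $T^{-1/\sigma}\le|r|\le M_1$. So $\Im z\ge a(Rr)=(|r|^\sigma+o(1))L$. For small $\ell$ and large $R$, we get $\Im z\,|\xi-y|\ge(1+2\delta')L$ on $Q^*$. Therefore $|I_{Q,k}|\le Ce^{-(1+2\delta')L}$.

\item Let $|p|>\delta'R$. We write
\[ I_{Q,k}=\int\chi_Q(y)g(y)e^{ip\cdot y}\,dy,\qquad g(y)=\frac{e^{iz|\xi-y|+iRr\theta\cdot y}}{4\pi|\xi-y|}. \]
The function $g$ is bounded on $Q^*$ and extends holomorphically to the ball $|y-x_Q|<3\ell$ in $\C^3$. There $|\nabla\log g|\le C(\ell|z|+\Im z+1)\le C_2\ell R$ for large $R$, with $C_2$ independent of $\ell$. Cauchy's estimate on discs of radius $m/(C_2\ell R)\le\ell$ gives $|\partial_v^jg|\le Ce^m(C_2\ell R)^j$ on $Q^*$ for $j\le m$. Since $m=o(R)$, also $|\partial_v^j\chi_Q|\le(C_2\ell R)^j$. Integrating by parts $m$ times in the direction $v=p/|p|$, and choosing $\ell$ with $2e^2C_2\ell\le\delta'$, we find
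\[ |I_{Q,k}|\le C\left(\frac{2eC_2\ell R}{|p|}\right)^m\le Ce^{-2L}\left(\frac{\delta'R}{|p|}\right)^m. \]
\end{itemize}
So the squares of these integrals sum to at most $CR^3e^{-2(1+2\delta')L}$, where $C$ now depends on $\ell$. The Cauchy--Schwarz inequality gives $U_h(z)\le L^Ce^{-(1+2\delta')L}\|h\|$ on $\Gamma_L$, and \eqref{eqLow} completes the proof.
\end{proof}

For the lower bound, we show that $X_L$ is almost orthogonal to every wave packet which leaves $\Omega$ before it is damped by the factor $e^{-L}$.

\begin{lemma}\label{thLower}
Under \eqref{eqRV}, we have $\liminf_{R\to\infty}R^{-3}\NN(a(R))\ge v_\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: Reduction to a single wave packet.} We fix $\ell>0$ and a real function $\chi\in C_c^\infty(B_\ell(0))$ with $\|\chi\|_2=1$, and set $\varphi_{x,k}(y)=\chi(y-x)e^{ik\cdot y}$. Since $\iint|\langle f,\varphi_{x,k}\rangle|^2\,dx\,dk=(2\pi)^3\|f\|^2$ for $f\in L^2(\R^3)$, we have
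\begin{equation}\label{eqTrace}
\NN(L)=\Big(\frac R{2\pi}\Big)^3\iint\|\Pi_L\varphi_{x,Rq}\|^2\,dx\,dq.
\end{equation}
Let $\GG^\ell$ be the open set of all $(x,q)$ with $q\ne0$ such that, with $\theta=q/|q|$,
\[ \overline{B_\ell(x)}\subset\Oe\quad\text{and}\quad\overline{B_\ell(x+t\theta)}\subset G\quad\text{for some }t\in\R\text{ with }|t||q|^\sigma<1. \]
For fixed $\theta$, we apply the area formula to the projection of $\partial\Omega$ onto $\theta^\perp$. It shows that almost every line in direction $\theta$ meets $\partial\Omega$ only at points where a tangent plane exists and is transversal to $\theta$. Such a line enters $G$ immediately after it first reaches $\partial\Omega$ from $x$. So, as $\ell\downarrow0$, the sets $\GG^\ell$ increase to a set containing almost all of $\GG$. By \eqref{eqTrace} and Fatou's lemma, it is therefore enough to prove for fixed $(x,q)\in\GG^\ell$ that
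\begin{equation}\label{eqPacket}
\sup\big\{|\langle h,\varphi_{x,Rq}\rangle|\;\big|\;h\in X_L,\ \|h\|\le1\big\}\to0\quad\text{as}\quad R\to\infty.
\end{equation}
The symmetry of $\kappa$ makes $X_L$ invariant under complex conjugation. So we may replace $q$ by $-q$ and assume $t>0$.

\emph{Step 2: A small average of the exterior field.} Let $h\in X_L$ with $\|h\|\le1$. We put $k=Rq$, $r=|k|$, and $A=a(r)\sim|q|^\sigma L$. We fix $\delta>0$ and $K>0$ such that $tA\le(1-3\delta)L$ and $A^2\le\delta KL^2$ for large $R$, and consider
\[ J=\int_{\Im z=A}\Phi(z)\,\langle u_h(z,\cdot),\varphi_{x+t\theta,k}\rangle\,dz,\qquad\Phi(z)=\exp\Big(-itz-\frac{(z-r)^2}{KL}\Big). \]
For $z=r+y+iA$, we have $|\Phi(z)|\le\exp\big((1-2\delta)L-y^2/(KL)\big)$.

Let first $|y|\le\sqrt KL$, and let $z'\in\Gamma$ be a point nearest to $r+y$. Since $L=o(r)$, we have $|z'-(r+y)|=(1+o(1))A$, and \eqref{eqa} gives $\Im z'\ge a(\Re z')=(1+o(1))A$. These two relations force $|z'-z|=o(L)$, uniformly in $y$. So Proposition~\ref{thPropagation} and \eqref{eqExterior} yield $\|u_h(z,\cdot)\|_{L^2(G)}\le e^{-(1-\delta)L}$ for large $R$. For $|y|>\sqrt KL$, we only use $\|u_h(z,\cdot)\|_{L^2(\R^3)}\le A^{-2}\le1$. Altogether,
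\begin{equation}\label{eqJ}
|J|\le C\sqrt L\,e^{-\delta L}=o(1/r).
\end{equation}

\emph{Step 3: Evaluation of the average.} We have $\hat\varphi_{x+t\theta,k}(k+\eta)=e^{-it\theta\cdot\eta}\hat\varphi_{x,k}(k+\eta)$. So Plancherel's theorem gives
\[ J=\frac1{(2\pi)^3}\int\hat h(k+\eta)\,\overline{\hat\varphi_{x,k}(k+\eta)}\,e^{it\theta\cdot\eta}\,m(|k+\eta|)\,d\eta,\qquad m(\rho)=\int_{\Im z=A}\frac{\Phi(z)}{\rho^2-z^2}\,dz. \]
Moving the contour to $\Im z=-\sqrt L$, we obtain from the residue theorem
\[ m(\rho)=\pi i\,\frac{\Phi(\rho)-\Phi(-\rho)}\rho+O\big(e^{-t\sqrt L}\big),\quad\text{uniformly in }\rho>0. \]
The error is $o(1/r)$, and so is the quotient for $\rho\le\frac r2$, as we see by estimating $\Phi'$ on $[-\frac r2,\frac r2]$. Hence $rm(\rho)$ is bounded uniformly in $\rho$ and $R$. For fixed $\eta$, we have $|k+\eta|=r+\theta\cdot\eta+o(1)$, and thus
\[ \frac{re^{itr}}{\pi i}\,e^{it\theta\cdot\eta}\,m(|k+\eta|)\to1. \]
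Since $|\hat\varphi_{x,k}(k+\eta)|=|\hat\chi(\eta)|$, the Cauchy--Schwarz inequality and dominated convergence give $\frac r\pi|J|=|\langle h,\varphi_{x,k}\rangle|+o(1)$, uniformly in $h$. With \eqref{eqJ}, this proves \eqref{eqPacket}.
\end{proof}

\begin{theorem}\label{thSublinear}
Let $\Omega$ be a bounded Lipschitz domain and $\kappa$ a strong attenuation coefficient whose effective attenuation fulfils \eqref{eqRV}. Then, with $v_\sigma$ from \eqref{eqv},
\[ \lim_{n\to\infty}\frac{\log(1/s_n)}{a(n^{1/3})}=v_\sigma^{-\sigma/3}. \]
\end{theorem}
\begin{proof}
Let $\delta\in(0,1)$ and $R_\pm=((1\pm\delta)n/v_\sigma)^{1/3}$. By Lemmas~\ref{thUpper} and~\ref{thLower}, we have $\NN(a(R_-))<n<\NN(a(R_+))$ for large $n$. Hence $a(R_-)\le\log(1/s_n)\le a(R_+)$, and the claim follows from \eqref{eqRV} as $\delta\to0$.
\end{proof}

\subsection{Linear Effective Attenuation}

For the thermo-viscous model, the attenuation is as large as the wave number, and wave packets no longer decouple. We use a multiplicative structure instead. In this subsection, we assume that
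\begin{equation}\label{eqRay}
\Omega\text{ is convex},\qquad\lim_{\omega\to+\infty}\arg\kappa(\omega)=\phi\in(0,\tfrac\pi2).
\end{equation}
Then $a(r)\sim r\sin\phi$, so that $\NN(L)\asymp L^3$ by Theorem~\ref{thGeneral}. The set $\Oe$ is convex, and its support function $H_0$ fulfils $r_0|\eta|\le H_0(\eta)\le H(\eta)-\varepsilon|\eta|$ for some $r_0>0$. We introduce the cones
\[ \Lambda=\{te^{i\phi},-te^{-i\phi}\mid t>0\},\qquad\VV=\{\zeta\in\C^3\mid\zeta\cdot\zeta=z^2\text{ for some }z\in\Lambda\}, \]
and for entire functions $f$ on $\C^3$ the quantities
\[ \|f\|_0=\sup_{\zeta\in\C^3}|f(\zeta)|e^{-H_0(\Im\zeta)},\qquad\|f\|_\VV=\sup_{\zeta\in\VV}|f(\zeta)|e^{-H(\Im\zeta)}\le\|f\|_0. \]
If $\zeta\cdot\zeta=z^2$, then $2(\Im z)^2=|z^2|-\Re z^2\le|\zeta|^2-\Re(\zeta\cdot\zeta)=2|\Im\zeta|^2$. Moreover, $|\zeta|^2=2|\Im\zeta|^2+\Re z^2$. Thus
\begin{equation}\label{eqCone}
|\Im\zeta|\ge c|\zeta|\quad\text{and}\quad|\hat h(\zeta)|e^{-H(\Im\zeta)}\le Ce^{-c|\zeta|}\|h\|\quad\text{for all}\quad\zeta\in\VV,\ h\in L^2(\Oe).
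\end{equation}

\begin{lemma}\label{thEquivalence}
Let $q_L(h)=(\|h\|^2+e^{2L}\|\PO h\|^2)^{1/2}$. As $L\to\infty$, we have uniformly in $h\in L^2(\Oe)$
\[ e^{-o(L)}q_L(h)\le\max\{\|h\|,e^L\|\hat h\|_\VV\}\le e^{o(L)}q_L(h). \]
\end{lemma}
\begin{proof}
By \eqref{eqRay} and the continuity of $\kappa$, every point of modulus at most $CL$ on one of the sets $\Gamma$, $\Lambda$ has distance $o(L)$ from the other.

Let $q_L(h)\le1$ and $\zeta\in\VV$. If $|\zeta|\ge L/c$ with $c$ from \eqref{eqCone}, then $|\hat h(\zeta)|e^{-H(\Im\zeta)}\le Ce^{-L}$. Otherwise, $\zeta\cdot\zeta=z^2$ with $z\in\Lambda$ and $|z|\le L/c$. Then Proposition~\ref{thPropagation} and \eqref{eqFourier} bound the same expression by $e^{-L+o(L)}$. This proves the second inequality.

Conversely, let $\|h\|\le1$ and $\|\hat h\|_\VV\le e^{-L}$. Let $z\in\Lambda$ and $\xi\in\partial\Omega$, and let $\nu$ be the outer unit normal of a supporting plane at $\xi$. Since $(\xi-y)\cdot\nu\ge\varepsilon$ on $\Oe$, Weyl's plane wave expansion of the fundamental solution gives
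\[ u_h(z,\xi)=\frac i{8\pi^2}\int_{\nu^\perp}\hat h(\zeta)e^{i\zeta\cdot\xi}\,\frac{d\eta}\mu,\qquad\zeta=\eta+\mu\nu,\quad\mu^2=z^2-|\eta|^2,\quad\Im\mu>0. \]
Here $\zeta\in\VV$ and $|e^{i\zeta\cdot\xi}|=e^{-H(\Im\zeta)}$, and \eqref{eqCone} shows $|\mu|\ge c|\eta|$. Therefore
\[ U_h(z)\le C\int_{\R^2}\min\{e^{-L},e^{-c|\eta|}\}\frac{d\eta}{|\eta|}\le CLe^{-L}\quad\text{for all}\quad z\in\Lambda. \]
The points of $\Gamma_L$ have modulus at most $CL$. So Lemma~\ref{thBeurling}, applied to both rays of $\Lambda$, gives $U_h\le e^{-L+o(L)}$ on $\Gamma_L$. By \eqref{eqLow}, $q_L(h)\le e^{o(L)}$.
\end{proof}

We order the multi-indices $\alpha\in\N_0^3$ first by their degree $|\alpha|$ and then lexicographically. This order is compatible with addition.

\begin{definition}\label{deCheb}
For $\alpha\in\N_0^3$ and $L\in\N$, let $\mathcal M(\alpha,L)$ be the set of entire functions $f$ for which the Taylor series of $f(L\zeta)$ is $\zeta^\alpha$ plus later monomials. We define the \emph{logarithmic Chebyshev constants}
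\[ F_0(\alpha,L)=\log\inf_{f\in\mathcal M(\alpha,L)}\|f\|_0,\qquad F_1(\alpha,L)=\log\inf_{f\in\mathcal M(\alpha,L)}\max\{\|f\|_0,e^L\|f\|_\VV\}, \]
so that $0\le F_1-F_0\le L$, and we set
\begin{equation}\label{eqI}
I(\Omega,\varepsilon,\phi)=\int_{[0,\infty)^3}\lim_{L\to\infty}\frac{F_1(\lfloor Lb\rfloor,L)-F_0(\lfloor Lb\rfloor,L)}L\,db.
\end{equation}
\end{definition}
The limit exists for every $b$ by Lemma~\ref{thCheb} in the appendix.

\begin{lemma}\label{thDeterminant}
The number $I=I(\Omega,\varepsilon,\phi)$ is finite, and $L^{-4}\log\det(1+e^{2L}\PO^*\PO)\to2I$ as $L\to\infty$ in $\N$.
\end{lemma}
\begin{proof}
Let $\tilde F_0(\alpha,L)$ and $\tilde F_1(\alpha,L)$ be the logarithms of the minima of $\|h\|$ and of $q_L(h)$ over all $h\in L^2(\Oe)$ with $\hat h\in\mathcal M(\alpha,L)$.

\emph{Step 1: Factorisation.} Let $Y_\alpha$ be the space of all $h\in L^2(\Oe)$ whose moments with index before $\alpha$ vanish. Let $D_\alpha$ be the Fredholm determinant of the compression of $1+e^{2L}\PO^*\PO$ to $Y_\alpha$. If $\alpha'$ is the successor of $\alpha$, then $Y_{\alpha'}$ has codimension one in $Y_\alpha$. With a unit vector $w\in Y_\alpha$ orthogonal to $Y_{\alpha'}$, the Schur complement formula reads
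\[ \frac{D_\alpha}{D_{\alpha'}}=\min_{h\in w+Y_{\alpha'}}q_L(h)^2=e^{2(\tilde F_1-\tilde F_0)(\alpha,L)}. \]
The spaces $Y_\alpha$ decrease to $\{0\}$ and $\PO^*\PO$ is of trace class, so $D_\alpha\to1$. Hence
\begin{equation}\label{eqFactor}
\log\det(1+e^{2L}\PO^*\PO)=2\sum_\alpha(\tilde F_1-\tilde F_0)(\alpha,L).
\end{equation}

\emph{Step 2: Large indices.} Let $h\in Y_\alpha$ with $\|h\|=1$, and let $j=|\alpha|$. Schwarz's lemma on the ball of radius $j$ gives $|\hat h(\zeta)|\le Ce^{Tj}(|\zeta|/j)^j\le Ce^{-j}$ for $|\zeta|\le e^{-T-1}j$. Using \eqref{eqCone} for the remaining $\zeta\in\VV$, we find $\|\hat h\|_\VV\le Ce^{-c_1j}$ for some $c_1>0$. Lemma~\ref{thEquivalence}, with $c_1j$ in place of $L$, yields $\|\PO h\|\le e^{-c_1j/2}$ for large $j$. Thus $0\le\tilde F_1-\tilde F_0\le e^{2L-c_1j}$. For every fixed $M\ge4/c_1$, the terms with $|\alpha|>ML$ therefore contribute $o(1)$ to \eqref{eqFactor}.

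\emph{Step 3: Small indices.} We claim that $\tilde F_\iota=F_\iota+o(L)$ for $\iota=0,1$, uniformly for $|\alpha|\le ML$. The inequality $F_\iota\le\tilde F_\iota+o(L)$ follows from $\|\hat h\|_0\le C\|h\|$ and Lemma~\ref{thEquivalence}. For the converse, let $f\in\mathcal M(\alpha,L)$ with $\|f\|_0<\infty$. With $\chi=1_{\Oe}/|\Oe|$, we set
\[ g(\zeta)=(1-\tfrac1L)^{-|\alpha|}f\big((1-\tfrac1L)\zeta\big)\,\hat\chi(\zeta/L). \]
Since $\hat\chi(0)=1$ and $\|\hat\chi\|_0\le1$, we have $g\in\mathcal M(\alpha,L)$ and
\[ \|g\|_0\le C\|f\|_0,\qquad\|g\|_\VV\le C\|f\|_\VV,\qquad\|g\|_{L^2(\R^3)}\le CL^{3/2}\|f\|_0. \]
By the Paley--Wiener theorem \cite[Theorem 7.3.1]{Hoe} and the convexity of $\Oe$, we have $g=\hat h$ for some $h\in L^2(\Oe)$. Lemma~\ref{thEquivalence} now gives $\tilde F_\iota\le F_\iota+o(L)$.

\emph{Step 4: Conclusion.} The right hand side of \eqref{eqFactor} thus equals $2\sum_{|\alpha|\le ML}(F_1-F_0)(\alpha,L)+o(L^4)$. By bounded convergence, its quotient by $2L^4$ tends to the integral in \eqref{eqI}, restricted to $b_1+b_2+b_3\le M$. This limit is the same for all $M\ge4/c_1$, so it equals $I$.
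\end{proof}

\begin{theorem}\label{thLinear}
Let $\kappa$ be a strong attenuation coefficient and $\Omega$ a bounded domain such that \eqref{eqRay} holds. Then $0<I(\Omega,\varepsilon,\phi)<\infty$ and
\[ \lim_{n\to\infty}\frac{\log(1/s_n)}{n^{1/3}}=\big(4I(\Omega,\varepsilon,\phi)\big)^{-1/3}. \]
\end{theorem}
\begin{proof}
Let $x_n=L-\log(1/s_n)$. We have $0\le\log(1+e^{2x})-2\max\{x,0\}\le e^{-2|x|}$, and $\NN(L)\asymp L^3$ gives $\sum_ne^{-2|x_n|}=O(L^3)$. So
\[ \log\det(1+e^{2L}\PO^*\PO)=2\int_{-\infty}^L\NN(L')\,dL'+O(L^3). \]
By Lemma~\ref{thDeterminant}, the integral is $(I+o(1))L^4$, first for integer $L$ and then, by monotonicity, for all $L$. In particular, $I>0$. Since $\NN$ is monotone, difference quotients over $[(1-\delta)L,L]$ and $[L,(1+\delta)L]$ show that $\NN(L)\sim4IL^3$, which is the claim.
\end{proof}

For the thermo-viscous model, $\phi=\frac\pi4$. So the limit does not depend on the relaxation time $\tau$.

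\begin{remark}
Theorems~\ref{thGeneral}, \ref{thSublinear}, and \ref{thLinear} also hold, with the same limits, for the operator $-i\omega\PO$, which maps $h$ to the pressure itself. Indeed, the proofs use $\PO$ only through \eqref{eqLow}, Proposition~\ref{thPropagation}, the Hilbert--Schmidt property, and the invariance of $\|\PO h\|$ under conjugation of $h$. None of these is affected by the weight $|\omega|$.
\end{remark}

\subsection{Weakly Attenuating Media}

By a \emph{closed surface} we mean a compact embedded surface without boundary.

\begin{theorem}\label{thWeak}
Let $\kappa$ be a weak attenuation coefficient and $\Omega$ a bounded Lipschitz domain.
\begin{enumerate}
\item If $\partial\Omega$ is contained in a finite union of closed $C^2$ surfaces, then $cn^{-1/3}\le s_n\le Cn^{-1/3}$ for all $n\in\N$.
\item If $\Omega$ is convex with smooth boundary and outer unit normal $\nu$, then
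\[ \lim_{n\to\infty}ns_n^3=\frac1{24\pi^3}\int_{\Oe}\int_{S^2}b(x,\theta)^{3/2}\,d\theta\,dx,\qquad b(x,\theta)=\frac{c_\infty}4\sum_\pm\frac{e^{-2\kappa_\infty t_\pm(x,\theta)}}{|\theta\cdot\nu(x\pm t_\pm(x,\theta)\theta)|}. \]
\end{enumerate}
\end{theorem}
\begin{proof}
As in \cite{ESS}, we first remove $\kappa_*$. This changes the kernel of $\PO$ by at most $C|\kappa_*(\omega)|$, and thus $\PO$ by a Hilbert--Schmidt operator, whose singular values are $o(n^{-1/2})$. By Ky Fan's inequality, the upper and lower limits of $n^{1/3}s_n$ remain the same. So we assume $\kappa_*=0$.

\emph{Upper bound.} Let $w(t,\xi)=\frac1{4\pi t}\int_{|y-\xi|=t}h\,dS$. Then $u_h(z,\xi)=\int_0^Te^{izt}w(t,\xi)\,dt$ on $\partial\Omega$, so that $\|\PO h\|^2\le c_\infty\|w\|^2_{L^2((0,T)\times\partial\Omega)}$. With $r_j=j\pi/T$, the sine coefficients of $w$ are
\[ \int_0^Tw(t,\xi)\sin(r_jt)\,dt=\frac{E_{r_j}g_j(\xi)}{16\pi^2},\qquad g_j(\theta)=r_j\hat h(r_j\theta),\qquad E_rg(\xi)=\int_{S^2}e^{ir\theta\cdot\xi}g(\theta)\,d\theta. \]
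Hence $\|\PO h\|^2\le C\sum_{j\ge1}\|E_{r_j}g_j\|^2_{L^2(\partial\Omega)}$. For almost every $\theta$, the function $r\mapsto r\hat h(r\theta)$ is square integrable and of exponential type at most $T$. So the sampling theorem gives $\sum_j\|g_j\|^2_{L^2(S^2)}\le C\|h\|^2$. Up to a constant, $s_n$ is therefore bounded by the $n$-th singular value of $\bigoplus_jE_{r_j}$. Applying Proposition~\ref{thHerglotz} to each of the finitely many surfaces, we get $s_n\le C_1n^{-1/3}$.

\emph{Lower bound.} We fix a cube $Q\subset\Oe$ and let $R\ge1$. For $|\omega|\le R$ and $\xi\in\partial\Omega$, the kernel $g$ of $\PO$, as a function of $y\in Q$, fulfils $\|g\|\ge c$ and $\|\nabla g\|\le C_2R\|g\|$. Let $\Pi$ be the projection onto the Neumann eigenfunctions of $Q$ with eigenvalues up to $(2C_2R)^2$. Then $\rank\Pi\le CR^3$ and $\|(1-\Pi)g\|\le\frac12\|g\|$, so that $\|\PO\Pi\|_{\HS}^2\ge cR$. It follows that $\sum_{j\le m}s_j^2\ge c_2m^{1/3}$ for large $m$. Together with the upper bound, this gives for $J\in\N$ and large $n$
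\[ c_2(Jn)^{1/3}\le3C_1^2n^{1/3}+Jn\,s_n^2. \]
Choosing $J$ with $c_2J^{1/3}>3C_1^2$ proves $s_n\ge cn^{-1/3}$.

\emph{The limit.} Let $\Omega$ be smooth and convex, and let \eqref{eqP} act on functions with compact support in $\Omega$. The kernel of $\PO^*\PO$ is the oscillatory integral
\[ \frac{c_\infty}{32\pi^3}\int_\R\int_{\partial\Omega}e^{i(x-y)\cdot k}\,\frac{e^{-\kappa_\infty(|\xi-x|+|\xi-y|)}}{|\xi-x||\xi-y|}\,dS(\xi)\,d\rho,\qquad k=\rho\,\frac{2\xi-x-y}{|\xi-x|+|\xi-y|}, \]
because $(x-y)\cdot k=\rho(|\xi-y|-|\xi-x|)$. The midpoint of $x$ and $y$ lies in $\Omega$. So for each sign of $\rho$, the map $(\rho,\xi)\mapsto k$ is a diffeomorphism onto $\R^3\setminus\{0\}$ which depends smoothly on $x$ and $y$. In the variable $k$, the amplitude is smooth and homogeneous of degree $-2$. For $x=y$, we have $dk=|k|^2|\theta\cdot\nu(\xi)|\,|\xi-x|^{-2}\,dS\,d\rho$ with $\theta=k/|k|$. Hence, for real $\chi\in C_c^\infty(\Omega)$, the operator $\chi\PO^*\PO\chi$ is a classical pseudodifferential operator with principal symbol $\chi(x)^2b(x,\theta)|k|^{-2}$. (The symbol computed in \cite{ESS} carries an additional factor $t_\pm$, which does not affect the rate proved there.)

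By the theorem of Birman and Solomyak \cite{BS}, a non-negative, compactly supported classical operator of order $-2$ on $\R^3$ with principal symbol $p$ has $(2\pi)^{-3}|\{p>\lambda\}|+o(\lambda^{-3/2})$ eigenvalues above $\lambda$ as $\lambda\to0$. If $0\le\chi_1\le1_{\Oe}\le\chi_2\le1$, then $s_n$ lies between the $n$-th singular values of $\PO\chi_1$ and $\PO\chi_2$. We let both cut-offs tend to $1_{\Oe}$ and obtain the formula.
\end{proof}

\appendix

\section{Convergence of the Chebyshev Constants}

The following is a variant of the subadditivity argument of \cite{Zak,WN}.

\begin{lemma}\label{thCheb}
Let $F$ be one of the functions $F_0$, $F_1$ from Definition~\ref{deCheb}. Then $F(\lfloor Lb\rfloor,L)/L$ has a finite limit as $L\to\infty$ for every $b\in[0,\infty)^3$.
\end{lemma}
\begin{proof}
Let $f_j\in\mathcal M(\alpha_j,L_j)$ for $j=1,2$, and $L=L_1+L_2$. The function $f(\zeta)=f_1(L_1\zeta/L)f_2(L_2\zeta/L)$ belongs to $\mathcal M(\alpha_1+\alpha_2,L)$. Since $H$ and $H_0$ are homogeneous and $\VV$ is a cone, we have $\|f\|_0\le\|f_1\|_0\|f_2\|_0$ and $\|f\|_\VV\le\|f_1\|_\VV\|f_2\|_\VV$. Thus
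\[ F(\alpha_1+\alpha_2,L_1+L_2)\le F(\alpha_1,L_1)+F(\alpha_2,L_2). \]
Cauchy's estimate for $f(L\zeta)$ on the unit polydisc gives $F(\alpha,L)\ge-CL$. Testing with $f(\zeta)=\prod_j\big(\sin(\eta\zeta_j)/(\eta L)\big)^{\alpha_j}$, where $\eta=r_0/|\alpha|$, or with $f=1$ if $\alpha=0$, we find
\begin{equation}\label{eqChebUpper}
F(\alpha,L)\le L+|\alpha|\log\frac{|\alpha|}{r_0L}.
\end{equation}

We fix $m\in\N$. For $L>m$, we put $q=\lfloor L/(m+1)\rfloor$, $l=L-qm\ge q$, and $\alpha=\lfloor Lb\rfloor-q\lfloor mb\rfloor$. Then $0\le\alpha_j\le(b_j+1)l$, so \eqref{eqChebUpper} gives $F(\alpha,l)\le C_bl$ with $C_b$ independent of $m$. By subadditivity, $F(\lfloor Lb\rfloor,L)\le qF(\lfloor mb\rfloor,m)+C_bl$. As both $q/L$ and $l/L$ tend to $1/(m+1)$, we obtain
\[ \limsup_{L\to\infty}\frac{F(\lfloor Lb\rfloor,L)}L\le\frac{F(\lfloor mb\rfloor,m)+C_b}{m+1}. \]
Taking the lower limit as $m\to\infty$ proves the claim.
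\end{proof}

\section{Singular Values of Plane Wave Superpositions on a Surface}

Let $\Sigma\subset\R^3$ be a closed $C^2$ surface. We consider the operator $E_r$ from the proof of Theorem~\ref{thWeak} as a map from $L^2(S^2)$ to $L^2(\Sigma)$. The operator $S_r=E_rE_r^*$ has the kernel
\[ K(\rho)=4\pi\frac{\sin(r\rho)}{r\rho},\qquad\rho=|\xi-\xi'|. \]
Its squared Hilbert--Schmidt norm is in general of the order $r^{-2}\log r$. The logarithm comes from waves which are almost tangent to $\Sigma$, and these span a space of small dimension. Let $\mu_i^2$ be the eigenvalues of the Laplace--Beltrami operator $-\Delta_\Sigma$. We only need the bound $\#\{i\mid\mu_i\le\mu\}\le C\mu^2$ for $\mu\ge1$.

\begin{lemma}\label{thGlancing}
Let $r\ge1$ and $\delta\in(0,\frac12]$. Let $\Pi$ be the projection onto the eigenfunctions with $|\mu_i-r|\le\delta r$ if $2\delta^2r>1$, and let $\Pi=0$ otherwise. Then $\|(1-\Pi)S_r\|_{\HS}^2\le Cr^{-2}\log(1/\delta)$.
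\end{lemma}
\begin{proof}
We take a smooth function $\psi_1$ with values in $[0,1]$ which vanishes on $[0,1]$ and equals one on $[2,\infty)$. We set $\psi(\rho)=\psi_1(\delta r\rho)(1-\psi_1(\rho/\delta))$. On the support of $1-\psi$, we have $\rho\le2/(\delta r)$ or $\rho\ge\delta$. Since $|K|\le C\min\{1,1/(r\rho)\}$, the kernel $(1-\psi)K$ has squared Hilbert--Schmidt norm at most $Cr^{-2}\log(1/\delta)$. If $2\delta^2r\le1$, then $\psi=0$ and we are done.

Otherwise, $g=\psi K$ is supported in $1/(\delta r)\le\rho\le2\delta$, and there
\[ |g'|\le C/\rho,\qquad|g''|\le Cr/\rho,\qquad|g''+r^2g|\le C/\rho^2. \]
On a $C^2$ surface, the function $\xi\mapsto\rho$ fulfils $|\nabla_\Sigma\rho|^2=1+O(\rho^2)$ and $\Delta_\Sigma\rho=O(1/\rho)$. So $|(\Delta_\Sigma+r^2)g(\rho)|\le C(\rho^{-2}+r\rho)$, and this kernel has squared Hilbert--Schmidt norm at most $C\delta^2r^2$. On the range of $1-\Pi$, we have $|\mu_i^2-r^2|\ge\delta r^2$. Hence the operator with kernel $g$, followed by $1-\Pi$, has squared Hilbert--Schmidt norm at most $Cr^{-2}$.
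\end{proof}

\begin{proposition}\label{thHerglotz}
With $r_j=j\pi/T$, the $n$-th singular value of $\bigoplus_{j\ge1}E_{r_j}$ is at most $Cn^{-1/3}$.
\end{proposition}
\begin{proof}
Let $s\in(0,1]$, and let $n_j$ be the number of singular values of $E_{r_j}$ above $s$. Since $\|E_r\|_{\HS}^2=4\pi|\Sigma|$, the direct sum is bounded, and it is enough to show $\sum_jn_j\le Cs^{-3}$. The same identity gives $n_j\le Cs^{-2}$, which takes care of the indices with $r_j\le2/s$.

For $m\ge1$, we put $R=2^m/s$ and $\delta=2^{-4m}$, and consider the indices with $R<r_j\le2R$. With the projections $\Pi_j$ from Lemma~\ref{thGlancing}, we have
\[ n_j\le\rank\Pi_j+s^{-4}\|(1-\Pi_j)S_{r_j}\|_{\HS}^2\le\rank\Pi_j+Cms^{-4}R^{-2}. \]
If some $\Pi_j$ is non-zero, then $\delta R\ge\frac12$. In this case, each of the at most $CR^2$ numbers $\mu_i\le3R$ contributes to at most $C\delta R$ of the projections. So these indices add up to at most
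\[ C\delta R^3+Cms^{-4}R^{-1}\le Cm2^{-m}s^{-3}, \]
which is summable in $m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} A.~Bamberger and T.~Ha Duong. Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I). \emph{Math. Methods Appl. Sci.} 8 (1986).
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak. Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols. \emph{Vestnik Leningrad. Univ.} 13 (1977).
\bibitem{Bur} P.~Burgholzer, J.~Bauer-Marschallinger, B.~Reitinger, and T.~Berer. Resolution limits in photoacoustic imaging caused by acoustic attenuation. \emph{J. Imaging} 5 (2019).
\bibitem{CLX} Q.~Chen, Z.~Li, and S.~Xu. The stability of the backward problem for photoacoustic imaging in attenuating media via Carleman estimates. arXiv:2607.07244.
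\bibitem{ESS} P.~Elbau, O.~Scherzer, and C.~Shi. Singular values of the attenuated photoacoustic imaging operator. \emph{J. Differential Equations} 263 (2017). arXiv:1611.05807.
\bibitem{Hoe} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition. Springer, 1990.
\bibitem{KRS} H.~Koch, A.~R\"uland, and M.~Salo. On instability mechanisms for inverse problems. arXiv:2012.01855.
\bibitem{KowSch} R.~Kowar and O.~Scherzer. Photoacoustic imaging taking into account attenuation. arXiv:1009.4350.
\bibitem{Lan} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117 (1967).
\bibitem{McL} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.
\bibitem{MTL} D.~Modgil, B.~E. Treeby, and P.~J. La Rivi\`ere. Photoacoustic image reconstruction in an attenuating medium using singular-value decomposition. \emph{J. Biomed. Opt.} 17 (2012), 061204.
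\bibitem{Pal} V.~P. Palamodov. Remarks on the general Funk transform and thermoacoustic tomography. \emph{Inverse Probl. Imaging} 4 (2010).
\bibitem{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{SchShi} O.~Scherzer and C.~Shi. Reconstruction formulas for photoacoustic imaging in attenuating media. \emph{Inverse Problems} 34 (2018). arXiv:1705.07466.
\bibitem{Shi} C.~Shi. Explicit inversion of the attenuated photoacoustic operator in general observation geometries. arXiv:2508.19064.
\bibitem{Wid} H.~Widom. Asymptotic behavior of the eigenvalues of certain integral equations II. \emph{Arch. Rational Mech. Anal.} 17 (1964).
\bibitem{WN} D.~Witt Nystr\"om. Transforming metrics on a line bundle to the Okounkov body. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014). arXiv:0903.5167.
\bibitem{Zak} V.~P. Zakharyuta. Transfinite diameter, Chebyshev constants, and capacity for compacta in $\C^n$. \emph{Math. USSR Sb.} 25 (1975).
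\end{thebibliography}

\end{document}
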